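\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ff}{\mathbf f}
\newcommand{\cc}{\mathbf c}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Analyticity and uniqueness of solutions to the Muskat equation with turnover points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Muskat equation for two fluids of equal viscosity whose interface may turn over. We prove that every $C^1$ solution is analytic wherever its tangent is not vertical. A $C^{2,\gamma}$ solution is also analytic at each turnover point where the Rayleigh--Taylor coefficient has negative derivative along the flow, and its radius of analyticity is always at least a multiple of the square of that coefficient. At turnover points where the derivative is positive, we construct $C^\infty$ solutions which are not analytic and for which the square is optimal. We also prove that smooth solutions are unique as long as this derivative does not vanish at a turnover point.
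\end{abstract}

\section{Introduction}
Two incompressible fluids with densities $\rho_1\neq\rho_2$ and a common viscosity fill a planar porous medium and move under gravity according to Darcy's law. We write their interface as $f(\alpha,t)=(f_1,f_2)$, where $f-(\alpha,0)$ has period $2\pi$. After multiplying time by a constant with the sign of $\rho_2-\rho_1$, the Muskat equation is
\begin{equation}\label{muskat}
\pa_tf(\alpha)=\frac1{2\pi}\,p.v.\!\int_{-\pi}^{\pi}K(f(\alpha)-f(\beta))\,(\pa_\alpha f(\alpha)-\pa_\beta f(\beta))\,d\beta,
\qquad K(u)=\frac{\sin u_1}{\cosh u_2-\cos u_1}
\end{equation}
(see \cite{CCFGL}). By a \emph{solution} we mean a continuous $f$ with $\pa_\alpha f\in L^\infty$ which satisfies \eqref{muskat} in distributions, together with the arc-chord condition
\[
\cosh(f_2(\alpha)-f_2(\beta))-\cos(f_1(\alpha)-f_1(\beta))\geq c\,(\alpha-\beta)^2,\qquad |\alpha-\beta|\leq\pi,
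\]
uniformly in $t$. The right side of \eqref{muskat} then belongs to $L^\infty_tL^2_\alpha$ by \cite{David}. Set
\[
\sigma=\frac{\pa_\alpha f_1}{|\pa_\alpha f|^2},\qquad
V=\frac1{2\pi}\,p.v.\!\int_{-\pi}^{\pi}K(f(\alpha)-f(\beta))\,d\beta .
\]
The equation is forward parabolic where the Rayleigh--Taylor coefficient $\sigma$ is positive, and backward parabolic where it is negative. The zeros of $\sigma$ are the \emph{turnover points}.

Shi \cite{Shi1} proved that a solution in $C^1([-t_0,t_0],H^6)$ is analytic in $\alpha$ away from the turnover points when $|t|<t_0$. Our first theorem reduces this hypothesis to the scale-invariant level.

\begin{theorem}\label{thm1}
Let $f\in C([-t_0,t_0],C^1)$ be a solution and let $|t|<t_0$. Then $f(\cdot,t)$ is analytic at every $\alpha_0$ with $\pa_\alpha f_1(\alpha_0,t)\neq0$.

More generally, there is an absolute constant $\ep_0>0$ with the following property. If $f$ is any solution on $[-t_0,t_0]$, $|t|<t_0$, and $|\pa_\alpha f-\omega|\leq\ep_0|\omega_1|$ a.e.\ near $(\alpha_0,t)$ for some $\omega\in\R^2$ with $\omega_1\neq0$, then $f(\cdot,t)$ is analytic at $\alpha_0$.
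\end{theorem}

It is natural to ask whether the turnover points have to be excluded at all. The answer depends on
\[
D\sigma=\pa_t\sigma-V\pa_\alpha\sigma,
\]
the derivative of $\sigma$ along the mean of the two fluid velocities. We call a turnover point \emph{overturning} if $D\sigma<0$, \emph{recovering} if $D\sigma>0$, and \emph{degenerate} if $D\sigma=0$. The type is determined by the curve at that one time, through formula \eqref{Dsigma}. Throughout, $0<\gamma<1$.

\begin{theorem}\label{thm2}
Let $f\in C([-t_0,t_0],C^{2,\gamma})$ be a solution and let $I\subset(-t_0,t_0)$ be compact.
\begin{itemize}
\item[(a)] There is $c>0$ such that, for $t\in I$, $f(\cdot,t)$ extends holomorphically to
\[
\{x+iy:\ |y|<c\,(\pa_\alpha f_1(x,t))^2\}.
\]
\item[(b)] If $\alpha_0$ is an overturning point at a time $t_*\in I$, then $f(\cdot,t)$ extends holomorphically to a fixed disc centered at $\alpha_0$ for all $t$ near $t_*$.
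\end{itemize}
\end{theorem}

Neither the exponent in (a) nor the sign in (b) can be improved.

\begin{theorem}\label{thm3}
Let $f_0$ be an analytic arc-chord curve with a recovering point $\alpha_0$. There are $T,A>0$ and solutions $f\in C^\infty(\R\times[-T,T])$, with $f(\cdot,0)$ arbitrarily close to $f_0$ in $C^\infty$, such that $\alpha_0$ is a recovering point of $f(\cdot,0)$ and $f(\cdot,0)$ has no holomorphic extension to
\[
\{x+iy:\ 0<x-\alpha_0<\rho,\ |y|<3A(x-\alpha_0)^2\}
\]
for any $\rho>0$. In particular $f(\cdot,0)$ is not analytic at $\alpha_0$.
\end{theorem}

Lemma \ref{example} gives an explicit $f_0$ with exactly two turnover points, both simple and recovering. Finally, the uniqueness of non-analytic solutions with turnover points is raised as an open question in \cite{Shi1,Shi2}. We prove it when no turnover point is degenerate.

\begin{theorem}\label{thm4}
Let $f,\tilde f\in C([-t_0,t_0],C^{4,\gamma})$ be solutions with $f(\cdot,0)=\tilde f(\cdot,0)$. Then $f=\tilde f$ on every time interval containing $0$ on which $f$ has no degenerate turnover point.
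\end{theorem}

\begin{rem}
A solution $\tilde f$ given only for $t\geq0$ can be continued by $f$ for $t<0$, so Theorem \ref{thm4} also gives forward uniqueness. We do not decide analyticity or uniqueness at degenerate turnover points, although Theorem \ref{thm2}(a) applies there. We also do not treat Lipschitz solutions whose tangent has large local oscillation.
\end{rem}

\subsection{Background}
For graphs in the stable regime, instant analyticity is proved in \cite{CCFGL,Matioc,GGPS}. Results at critical regularity in that regime include \cite{CGSV,Cameron,CNX} and the recent \cite{Besov}. In particular, Chen, Nguyen and Xu \cite{CNX} solve the equation for $C^1$ graphs. These works use the sign of $\sigma$ along the whole interface.

Analytic solutions that turn over were found by Castro, C\'ordoba, Fefferman, Gancedo and L\'opez-Fern\'andez \cite{CCFGL}, and solutions that return to the stable regime in \cite{CGZ}. In \cite{CCFG}, an analytic solution is perturbed on a complex domain pinched at one point, which gives a solution that is not $C^4$ at its final time. We borrow the pinched domain for Theorem \ref{thm3}. There the solution must exist on both sides of the singular time.

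The closest result to Theorem \ref{thm2} is Shi's second paper \cite{Shi2}. It gives the region $|y|\leq c(x-Z)^2$ near a turnover point $Z(t)$, for $C^1_tC^{100}_\alpha$ solutions with two turnover points, assuming $\pa_\alpha^2f_1\neq0$ and $Z'+V\neq0$ at $Z$. Theorem \ref{thm2}(a) needs no assumption on the turnover points. Moreover $D\sigma=-(Z'+V)\pa_\alpha\sigma$ at $Z$, so the points considered in \cite{Shi2} are overturning or recovering. Theorem \ref{thm2}(b) shows that the first kind carries no singularity, and Theorem \ref{thm3} shows that the exponent of \cite{Shi2} is optimal for the second kind.

Complex characteristics are a classical tool for analytic first order equations; see Hanges--Tr\`eves \cite{HT}. The condition $D\sigma<0$ is the analogue of the bracket condition in Berhanu \cite{Berhanu}. Those results do not apply here, because our vector field is holomorphic on only one side of the solution, is not known to be analytic in time, and may be unbounded. The complex curve we construct is the graph of the Schwarz function, which has been used to find exact two-phase flows \cite{Crowdy,ASN}.

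\subsection{The outline of the proofs}
In Section \ref{sfield} we evaluate the integral in \eqref{muskat} at complex points. Once the solution is given, this defines a holomorphic vector field, and the nonlocal equation becomes a local first order equation. Its trajectories leave the real curve where $\sigma>0$ and arrive at it where $\sigma<0$. They sweep out the analytic continuation.

In Section \ref{srough} we prove Theorem \ref{thm1}. The field is singular at the curve, so we start the trajectories at a small distance from it. The flow preserves complex area, and therefore the resulting error in the Cauchy--Riemann equation is not amplified.

In Section \ref{sturn} we prove Theorem \ref{thm2}. Near an overturning point there is one continuation coming from the past and one coming from the future. Their difference solves a Beltrami equation and must vanish.

In Section \ref{sexample} we turn \eqref{muskat} into an ordinary differential equation for a complex contour, and add poles one at a time just outside a shrinking family of contours. In Section \ref{sunique} we prove uniqueness by an $L^2$ estimate on a contour that moves with the trajectories.

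\section{Notation}
We use the following notation.

$\T=\R/2\pi\mathbb Z$. Norms of $f$ are norms of $f-(\alpha,0)$ on $\T$.

$\ff(\alpha,t)=(\alpha,f(\alpha,t))\in\C^3$. Points of $\C^3$ are written $(a,u)$ with $u=(u_1,u_2)$.

$z(u)=u_1+iu_2$ and $\zeta(u)=\bar u_1+i\bar u_2$. They coincide when $u$ is real.

$\Gamma_t$: the curve $z_f=f_1+if_2$ in $\C$. ``Above'' and ``below'' refer to its left and right sides.

$\Omega_t$: the set of $u\in\C^2$ with $z(u)$ above $\Gamma_t$ and $\zeta(u)$ below $\Gamma_t$.

\medskip
We also use three known results.
\begin{itemize}
\item[(K1)] On a chord-arc curve, the principal value Cauchy integral exists a.e.\ and is bounded on $L^2$. On a Lipschitz graph, the nontangential maximal function of the Cauchy integral is bounded on $L^2$ and the Plemelj formulas hold a.e.\ \cite{CMM,David}.
\item[(K2)] The Cauchy integral of a $C^{k,\gamma}$ density on a $C^{k+1,\gamma}$ arc-chord curve is $C^{k,\gamma}$ up to the curve from each side, with the corresponding bound (Plemelj--Privalov \cite{Musk}).
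\item[(K3)] An analytic arc-chord curve is the value at $t=0$ of a solution defined for small $|t|$, which is $C^1$ in $t$ with values in the bounded holomorphic functions on a strip \cite[Section 5]{CCFGL}.
\end{itemize}

\section{The equation in the complex domain}\label{sfield}
Given a solution $f$, define for $u\in\Omega_t$
\begin{equation}\label{field}
F(u,t)=(F_0,G)(u,t)=-\frac1{2\pi}\int_{-\pi}^\pi K(u-f(\beta,t))\,\pa_\beta\ff(\beta,t)\,d\beta\ \in\C\times\C^2 .
\end{equation}
A \emph{trajectory} is a solution of $\dot a=F_0(u,t)$, $\dot u=G(u,t)$.

\begin{lemma}\label{lfield}
$F$ is continuous in $(u,t)$ and holomorphic in $u$, and $\operatorname{div}_uG=0$. Its boundary value, as $z(u)$ and $\zeta(u)$ tend nontangentially to $z_f(\alpha,t)$, is
\begin{equation}\label{key}
F(f(\alpha,t),t)=\pa_t\ff+m\,\pa_\alpha\ff,\qquad m=-V+i\sigma .
\end{equation}
This holds a.e.\ wherever $\Gamma_t$ is locally a Lipschitz graph.
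\end{lemma}
\begin{proof}
We have
\begin{equation}\label{cot}
K(u-f(\beta))=\frac12\cot\frac{z(u)-z_f(\beta)}2+\frac12\,\overline{\cot\frac{\zeta(u)-z_f(\beta)}2},
\end{equation}
so the kernel is holomorphic on $\Omega_t$. Continuity in $t$ holds because $\pa_\beta f$ is weak-$*$ continuous in $t$. Also $2\pi\operatorname{div}G=\int\pa_\beta[K(u-f(\beta))]\,d\beta=0$.

Integrate \eqref{cot} against $\phi\,d\beta/2\pi$. By the Plemelj formulas, the two terms tend to their principal values plus $-i\phi/(2\pa_\alpha z_f)$ and $-i\phi/(2\overline{\pa_\alpha z_f})$ respectively. These corrections add up to $-i\sigma\phi$. Hence the boundary value of $F$ is
\[
-\frac1{2\pi}\,p.v.\!\int K\,\pa_\beta\ff\,d\beta+i\sigma\pa_\alpha\ff .
\]
By \eqref{muskat}, the first term equals $\pa_t\ff-V\pa_\alpha\ff$.
\end{proof}

\section{The analyticity away from the turnover points}\label{srough}
We prove the second statement of Theorem \ref{thm1}, which implies the first. We may assume that $(\alpha_0,t)=(0,0)$ and $f(0,0)=0$. Write $\omega=|\omega|(\cos\theta,\sin\theta)$. We treat $\cos\theta>0$. In the other case the same proof applies, with the trajectories run backward from positive times. Put $\ep=\ep_0\cos\theta$. In this section $C$ is an absolute constant, while $C_f$ may depend on $f$ and $\omega$.

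\subsection{The localization}
We use the rotated coordinates $(v,w)$ on $\C^2$ given by $u_1\pm iu_2=e^{\pm i\theta}(v\pm iw)$, and write $v=x+iy$ and $G=(G^v,G^w)$. For small $|t|$, the part of $\Gamma_t$ near the origin is a graph $w=g(x,t)$, $|x|\leq r_0$, with $|\pa_xg|\leq2\ep$. The rest of $\Gamma_t$ stays away from the origin. Let $\alpha=\ell(x,t)$ be the parameter of the point $(x,g(x,t))$. It is bi-Lipschitz in $x$.

The change of variables $(\alpha,t)\mapsto(x,t)$ is in $H^1$, with Jacobian bounded above and below. Mollifying it, we see that $g,\ell\in H^1$ and that the chain rule holds. So \eqref{key} becomes
\begin{equation}\label{local}
\pa_tg+G^v\pa_xg=G^w,\qquad \pa_t\ell+G^v\pa_x\ell=F_0\qquad\text{a.e.}
\end{equation}
Let
\[
Q_t=\{(v,w):\ |v|<r,\ |w-g(x,t)|<y/2\}.
\]

\begin{lemma}\label{lest}
If $\ep_0$, and then $r$ and $|t|$, are small, we have $Q_t\subset\Omega_t$, and on $Q_t$
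\begin{equation}\label{est}
|\nabla G|\leq C\ep/y,\qquad |\Im G^v-\cos\theta|\leq C\ep,\qquad |F|\leq C_f\log(1/y).
\end{equation}
\end{lemma}
\begin{proof}
Put $v_\pm=v\pm iw$ and $\xi_\pm=\xi\pm ig(\xi,t)$ for real $\xi$. On $Q_t$,
\begin{equation}\label{sep}
|v_\pm-\xi_\pm|\geq|v-\xi|/4,\qquad |v_+-\overline{v_-}|\leq3y .
\end{equation}
The set $Q_t$ is connected and contains the points $(v,g(x,t))\in\Omega_t$, so the first inequality gives $Q_t\subset\Omega_t$. By \eqref{cot},
\[
G=-\frac1{2\pi}\sum_\pm e^{\mp i\theta}\int_{-r_0}^{r_0}\frac{(1,\pa_\xi g)}{v_\pm-\xi_\pm}\,d\xi+R,
\]
where $R$ is holomorphic and uniformly bounded on a fixed ball around $0$, and real at real points. In the first component write $d\xi=d\xi_\pm\mp i\pa_\xi g\,d\xi$ and use
\[
\int_{-r_0}^{r_0}\frac{d\xi_\pm}{v_\pm-\xi_\pm}=-i\pi+\log\frac{v_\pm-\xi_\pm(-r_0)}{\xi_\pm(r_0)-v_\pm}.
\]
The logarithms can be included in $R$. We obtain
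\[
G=(i\cos\theta,0)+\int_{-r_0}^{r_0}\Big(\frac{\phi(\xi)}{v_+-\xi_+}+\frac{\overline{\phi(\xi)}}{v_--\xi_-}\Big)d\xi+R,\qquad|\phi|\leq C\ep .
\]
By \eqref{sep}, the gradient of the integral is at most $C\ep\int|v-\xi|^{-2}d\xi\leq C\ep/y$. Its imaginary part is at most $C\ep y\int|v-\xi|^{-2}d\xi\leq C\ep$. Since $|\nabla R|\leq C_f$ and $|\Im R|\leq C_fy$, the first two estimates hold once $C_fr\leq\ep$. The third follows directly from \eqref{field} and \eqref{sep}.
\end{proof}

The set $Q_t$ is simply connected and $\operatorname{div}G=0$. Hence $G=(\pa_wH,-\pa_vH)$ for a holomorphic function $H$, which we normalize by $H(ir/2,g(0,t),t)=0$. By \eqref{est}, $H$ has a continuous boundary value $\Theta(x,t)=H(x,g(x,t),t)$. We differentiate $H(x+iy,g(x,t),t)$ in $x$ and let $y\to0$, using (K1). Then \eqref{local} gives
\begin{equation}\label{cons}
\pa_tg+\pa_x\Theta=0 .
\end{equation}
Let $g^{[y]}$ and $\Theta^{[y]}$ be the convolutions in $x$ with a standard mollifier $\varphi_y$ supported in $[-y,y]$. By \eqref{cons}, $g^{[y]}(x,t)$ is $C^1$ in $(x,y,t)$ for $y>0$. Moreover
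\begin{equation}\label{moll}
|g^{[y]}-g|\leq C\ep y,\qquad|\pa_xg^{[y]}|+|\pa_yg^{[y]}|\leq C\ep .
\end{equation}

\begin{lemma}\label{ltaylor}
If $|v|<r/2$, $y>0$ and $|w-g(x,t)|\leq y/4$, then, with $G$ and $H$ evaluated at $(v,w,t)$,
\[
|\pa_tg^{[y]}+G^v\pa_xg^{[y]}-G^w|\leq C\ep,\qquad |H-\Theta^{[y]}|\leq C_f\,y\log(1/y).
\]
\end{lemma}
\begin{proof}
Let $|\xi-x|\leq y$. The open segment from $(v,w)$ to $(\xi,g(\xi,t))$ lies in $Q_t$. At parameter $\vartheta\in(0,1)$ on it, $|\nabla^2H|\leq C\ep/((1-\vartheta)y)$. Taylor's formula with integral remainder gives
\[
\Theta(\xi,t)=H-G^w(\xi-v)+G^v(g(\xi,t)-w)+O(\ep y).
\]
Integrating against $\varphi_y'(x-\xi)$ and using \eqref{cons}, we get the first estimate. Integrating against $\varphi_y(x-\xi)$, we get the second.
\end{proof}

\subsection{The trajectories}
Let $\mathcal R=[-r/4,r/4]\times[-\tau,0]$. For $(\xi,s)\in\mathcal R$ and small $\eta>0$, consider the trajectory of $G$ which starts at time $s$ from
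\[
p_\eta(\xi,s)=(\xi+i\eta,\ g^{[\eta]}(\xi,s)).
\]

\begin{lemma}\label{ltraj}
If $\ep_0$ and $\tau$ are small, independently of $\eta$, this trajectory stays in $Q_t$ up to $t=0$. Its final position $(v_\eta,w_\eta)(\xi,s)$ is a $C^1$ function on $\mathcal R$, and
\begin{gather}
\Im v_\eta\geq\tfrac12|s|\cos\theta,\qquad|v_\eta-\xi|\leq r/8,\qquad|\nabla v_\eta|\leq C_f\eta^{-1/10},\label{tr1}\\
dv_\eta\wedge dw_\eta=\pa_\xi q_\eta\,d\xi\wedge ds,\qquad\text{where }|q_\eta|\leq C_f\,\eta\log(1/\eta).\label{tr2}
\end{gather}
\end{lemma}
\begin{proof}
As long as Lemma \ref{ltaylor} applies, \eqref{est} gives $\frac12\cos\theta\leq\dot y\leq2$. Since $\dot x=G^v-i\dot y$, Lemma \ref{ltaylor} and \eqref{moll} give
\[
\frac d{dt}\big(w-g^{[y]}(x,t)\big)=G^w-\pa_tg^{[y]}-G^v\pa_xg^{[y]}+\dot y\,(i\pa_x-\pa_y)g^{[y]}=O(\ep).
\]
Thus $|w-g(x,t)|\leq C\ep(y+t-s)\leq C\ep_0y<y/8$. By the last bound in \eqref{est}, the total displacement is at most $C_f\tau\log(1/\tau)$. Hence Lemma \ref{ltaylor} applies up to $t=0$, and the first two bounds in \eqref{tr1} hold.

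Let $M$ be the derivative of the flow from time $s$ to time $0$. It is complex linear, and $\det M=1$ because $\operatorname{div}G=0$. By \eqref{est},
\[
|M|\leq\exp\int_s^0\frac{C\ep\,dt}{\eta+\frac12(t-s)\cos\theta}\leq\eta^{-C\ep_0}.
\]
With $G$ evaluated at $(p_\eta,s)$, we have
\[
\pa_\xi(v_\eta,w_\eta)=M(1,\pa_xg^{[\eta]}),\qquad \pa_s(v_\eta,w_\eta)=M(-G^v,\pa_tg^{[\eta]}-G^w).
\]
Both vectors are bounded by $C_f\eta^{-C\ep_0}\log(1/\eta)$, which completes \eqref{tr1}. Their determinant is
\[
\pa_tg^{[\eta]}+G^v\pa_xg^{[\eta]}-G^w=\pa_\xi\big(H(p_\eta,s)-\Theta^{[\eta]}\big),
\]
so \eqref{tr2} follows from Lemma \ref{ltaylor}.
\end{proof}

\subsection{The analyticity of the curve}
Let $B_\eta(\lambda)$ be the integral of $w_\eta\,dv_\eta/(v_\eta-\lambda)$ over the three sides of $\pa\mathcal R$ other than $s=0$. By \eqref{tr1}, $|v_\eta|\geq2\rho$ on these sides, for some $\rho>0$ independent of $\eta$. So $B_\eta$ is holomorphic and $O(\eta^{-1/10})$ on $|\lambda|\leq\rho$.

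For $\Im\lambda\leq-\rho/8$, Stokes' theorem, \eqref{tr2}, an integration by parts in $\xi$ and \eqref{tr1} give
\[
\oint_{\pa\mathcal R}\frac{w_\eta\,dv_\eta}{v_\eta-\lambda}=-\iint_{\mathcal R}\frac{\pa_\xi q_\eta}{v_\eta-\lambda}\,d\xi\,ds=O(\eta^{1/2}).
\]
On the side $s=0$ we have $(v_\eta,w_\eta)=p_\eta$. Hence, for these $\lambda$,
\[
B_\eta(\lambda)=\mathcal Cg(\lambda)+O(\eta^{1/2}),\qquad\mathcal Cg(\lambda)=\int_{-r/4}^{r/4}\frac{g(\xi,0)}{\xi-\lambda}\,d\xi .
\]
Apply the three circles theorem to $B_\eta-B_{\eta/2}$, with center $-i\rho/4$ and radii $\rho/8$, $3\rho/8$, $3\rho/4$. Since $\log2/\log6>1/3$, on the middle disc we get
\[
|B_\eta-B_{\eta/2}|\leq C_f\,\eta^{\frac13\cdot\frac12-\frac23\cdot\frac1{10}}=C_f\,\eta^{1/10}.
\]
Therefore $B_{2^{-k}}$ converges uniformly on that disc, and $\mathcal Cg$ continues from the lower half plane to $|\lambda|<\rho/8$. As $g$ is real, $\mathcal Cg$ also continues from the upper half plane. Its jump across the axis is $2\pi ig(\cdot,0)$, so $g(\cdot,0)$ is holomorphic on $|\lambda|<\rho/8$.

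The argument applies with the same constants to every final time near $0$. Thus $g(\cdot,t)$ is holomorphic and uniformly bounded on a fixed disc for small $|t|$.

\subsection{The analyticity of the parametrization}
On a smaller disc $|\pa_vg|\leq1/4$, so $(v,g(v,t))\in Q_t$ when $y>0$. Put
\[
b(v,t)=G^v(v,g(v,t),t),\qquad q(v,t)=F_0(v,g(v,t),t).
\]
In the first formula for $G$ in the proof of Lemma \ref{lest}, we can now push the path of integration near $0$ into the lower half plane. Hence $b$ is holomorphic and bounded on a full disc $|v|<2r_1$. The function $q$ is holomorphic in the upper half disc, is $O(\log(1/y))$, and attains its boundary values in $L^2$ by (K1).

Let $X(v,s)$ be the value at time $0$ of the solution of $\dot v=b(v,t)$ that starts from $v$ at time $s\in[-\tau,0]$, with $\tau$ now smaller. Then $\Im X\geq\frac12|s|\cos\theta$ for $|v|\leq r_1$, $y\geq0$. For $\Im\lambda<0$, the function $\psi=\pa_vX/(X-\lambda)$ is holomorphic there and satisfies $\pa_s\psi+\pa_v(b\psi)=0$. By \eqref{local},
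\[
\pa_s(\ell\psi)+\pa_x(b\ell\psi)=q\psi .
\]
Integrate this over $[-r_1,r_1]\times[-\tau,0]$, and move the $x$ integral of $q\psi$ to the upper semicircle $|v|=r_1$. This expresses $\int_{-r_1}^{r_1}\ell(x,0)(x-\lambda)^{-1}dx$ by integrals over sets on which $|X|$ is bounded below. So this Cauchy integral continues from the lower half plane to a neighborhood of $0$, and $\ell(\cdot,0)$ is analytic at $0$ as before. Since $\ell(\cdot,0)$ is bi-Lipschitz, its inverse is analytic, and so is $f(\cdot,0)$. This proves Theorem \ref{thm1}.

\section{The analyticity near the turnover points}\label{sturn}
Now let $f\in C([-t_0,t_0],C^{2,\gamma})$. By \eqref{cot}, $F$ is the sum of a function of $z$ and a function of $\zeta$. By (K2) both are uniformly $C^{1,\gamma}$ up to $\Gamma_t$. We extend them across $\Gamma_t$ by a $C^1$ reflection. Then $F$ and its real derivative in $u$ are continuous in $(u,t)$ near the curve, and the flow is $C^1$. The identity \eqref{key} holds everywhere. It shows that $\pa_\alpha V$ and $\pa_\alpha\pa_tf$ are continuous, so $\sigma\in C^1$.

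\subsection{The continuation along the trajectories}
Write $a=x+iy$ and set
\[
E=u-f(x,t)-iy\,\pa_\alpha f(x,t),\qquad W_t=\{(a,u):\ 0<y<c_0,\ |E|<c_0y\}.
\]
When $E=0$, the points $z(u)$ and $\zeta(u)$ are $z_f\pm iy\pa_\alpha z_f$. So for small $c_0$ we have $u\in\Omega_t$ on $W_t$, and the derivative of $F$ is complex linear on $\overline{W_t}$. By \eqref{key}, along any trajectory near the curve,
\begin{equation}\label{ode}
(\dot x,\ \dot y,\ \dot E,\ \dot\sigma)=(-V,\ \sigma,\ 0,\ D\sigma)+O(|y|+|E|),
\end{equation}
where $V$, $\sigma$ and $D\sigma$ are evaluated at $(x(t),t)$. The constants, including $c_0$, depend only on the $C^{2,\gamma}$ norm and the arc-chord constant.

Fix a small $T$, less than the distance from $I$ to $\pm t_0$. A \emph{forward ray} is a trajectory of duration less than $T$ which starts at a point $\ff(\alpha,s)$ with $\sigma(\alpha,s)>0$ and lies in $W_t$ for $t>s$. \emph{Backward rays} are defined in the same way, with $\sigma(\alpha,s)<0$ and $t<s$. We note two consequences of \eqref{ode}.
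\begin{itemize}
\item[(R1)] A trajectory starting at $\ff(\alpha,s)$ has $y=\sigma(\alpha,s)(t-s)+O((t-s)^2)$ and $E=O((t-s)^2)$. If $\sigma(\alpha,s)>0$, it is therefore a forward ray for a short, locally uniform, time.
\item[(R2)] Suppose that such a trajectory lies in the closed cones $\overline W$ and has $\sigma\geq0$ on $[s,t]$, with $t-s<T$ and $y(t)\leq c_0/4$. Then $e^{Ct}y$ is nondecreasing, so $|E|\leq CTy$. Hence it is a forward ray on $[s,t]$.
\end{itemize}
Let $\mathcal O^+$ be the set of $(a,t)$ with $y>0$ reached by forward rays, and $\mathcal O^-$ the set reached by backward rays.

\begin{lemma}\label{lrays}
The set $\mathcal O^\pm$ is open, and over it the rays form a graph $u=U^\pm(a,t)$. The function $U^\pm$ is $C^1$ and holomorphic in $a$, $\pa_aU^\pm$ is bounded, and
\begin{equation}\label{pde}
\pa_tU^\pm+F_0(U^\pm,t)\,\pa_aU^\pm=G(U^\pm,t).
\end{equation}
\end{lemma}
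\begin{proof}
Take two forward rays $p=(a,u)$ and $p'=(a',u')$ with different starting points and starting times $s\leq s'$. At time $s'$, $p'$ is on the real curve, and $p$ is in $W_{s'}$ or is another point of the real curve. Hence $0<|p-p'|\leq C|a-a'|$ at that time. By Gronwall's inequality, $p-p'$ changes afterwards by at most $CT|p(s')-p'(s')|$. So for small $T$ the same inequalities persist, with a larger constant. Thus the rays form a Lipschitz graph at each time.

Let $\Psi(\alpha,s,t)$ be the position at time $t$ of the trajectory starting at $\ff(\alpha,s)$. Let $M=\mathrm{Id}+O(|t-s|)$ be the derivative of the flow. By \eqref{key},
\begin{equation}\label{dPsi}
\pa_\alpha\Psi=M\pa_\alpha\ff,\qquad\pa_s\Psi=M(\pa_t\ff-F)=-M(m\,\pa_\alpha\ff).
\end{equation}
By (R1), being a ray is an open condition on $(\alpha,s,t)$. On a ray $M$ is complex linear, so $\pa_s\Psi=-m\,\pa_\alpha\Psi$, with $\Im m>0$. Therefore $(\alpha,s)\mapsto a$ is a local diffeomorphism, and the tangent plane of the graph is a complex line. This gives openness, regularity and holomorphy. Equation \eqref{pde} says that the graph consists of trajectories. The proof for backward rays is the same.
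\end{proof}

\begin{lemma}\label{lcover}
A point $(x+iy,t)$ with $y>0$ belongs to $\mathcal O^\pm$ in each of the following cases:
\begin{itemize}
\item[(a)] $t\in I$, $\pm\sigma(x,t)>0$ and $y<c\,\sigma(x,t)^2$, for a small constant $c$;
\item[(b)] $\pm\sigma(x,t)\geq0$, and $(x+iy,t)$ is close enough to a given overturning point $(\alpha_0,t_*)$, $t_*\in I$.
\end{itemize}
\end{lemma}
\begin{proof}
We treat $\mathcal O^+$. If $\sigma(x,t)>0$, the inverse function theorem at $s=t$, together with (R1), shows that $(x+iy,t)\in\mathcal O^+$ for small $y>0$. In case (a) we work on the vertical segment over $(x,t)$. In case (b), $\{\sigma=0\}$ is a $C^1$ curve, so we may take the set described in (b) to be connected. In both cases $\mathcal O^+$ meets a connected set in a nonempty open subset, and we only have to show that this subset is closed.

A limit of rays is a trajectory in $\overline W$ which starts on the real curve at a time $s\in[t-T,t)$. Let it end over $(x+iy,t)$. By (R2), it suffices to show that $t-s<T$ and that $\sigma>0$ along it on $[s,t)$.

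In case (a), put $\sigma_1=\sigma(x,t)$. Since $\dot\sigma$ is bounded, $\sigma\geq\sigma_1/2$ on $[s,t]\cap[t-c_1\sigma_1,t]$ for a small constant $c_1$, and we may assume $c_1\sigma_1<T$. Then \eqref{ode} gives $y\geq\frac14\sigma_1\min(t-s,c_1\sigma_1)$. If $c<c_1/4$, it follows that $t-s<c_1\sigma_1$, as required.

In case (b), there are $c_1>0$ and $0<\tau_1<T$ such that $\dot\sigma\leq-c_1$ on $[s,t]\cap[t-\tau_1,t]$. At a time $t'$ of this interval, $\sigma\geq c_1(t-t')$. Hence $y\geq\frac14c_1\min(t-s,\tau_1)^2$. For small $y$ it follows that $t-s<\tau_1$, as required.
\end{proof}

\subsection{The proof of Theorem \ref{thm2}}
Rays lie in $W_t$, so
\begin{equation}\label{bv}
|U^\pm(x+iy,t)-f(x,t)|\leq Cy .
\end{equation}
Part (a) now follows from Lemma \ref{lrays}, Lemma \ref{lcover}(a) and Schwarz reflection.

For (b), let $(\alpha_0,t_*)=(0,0)$. We replace $a$ by $a+V(0,0)t$. This adds the same real constant to $F_0$ and $m$ and preserves the preceding lemmas. So we may assume $m(0,0)=0$ and $\pa_t\sigma(0,0)<0$. Near the origin, $\pm\sigma\geq0$ is then equivalent to $\pm(\tau(x)-t)\geq0$ for a $C^1$ function $\tau$.

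By Lemma \ref{lcover}(b), $\Delta=U^+-U^-$ is defined near each point $(a,\tau(x))$ with $a$ in a small upper half disc. By \eqref{pde},
\[
\pa_t\Delta=-F_0(U^+,t)\,\pa_a\Delta+O(|\Delta|).
\]
Put $J(a)=\Delta(a,\tau(x))$. Since $\Delta$ is holomorphic in $a$, we have $\bar\pa J=\frac12\tau'\pa_t\Delta$ and $\pa J-\bar\pa J=\pa_a\Delta$. Therefore
\[
\bar\pa J=-k(\pa J-\bar\pa J)+O(|J|),\qquad k=\tfrac12\tau'(x)F_0(U^+,\tau(x)).
\]
Because $m(0,0)=0$, we have $|k|\leq1/3$ on a small half disc. Thus $\bar\pa J=\nu\,\pa J+BJ$, with a scalar $|\nu|\leq1/2$ and a bounded matrix $B$. The gradient of $J$ is bounded, and $|J|\leq Cy$ by \eqref{bv}. Extended by zero to the lower half disc, $J$ is therefore a Lipschitz solution of an equation of the same form. Lemma \ref{lucp} gives $J=0$.

For small $|t|$, define $U(\cdot,t)$ on a fixed upper half disc by $U^+$ where $t\leq\tau(x)$ and by $U^-$ where $t\geq\tau(x)$. Near a point with $t=\tau(x)$, both functions are holomorphic and they agree on the vertical line through it. So they agree near that point, and $U(\cdot,t)$ is holomorphic. By \eqref{bv} and Schwarz reflection, it extends $f(\cdot,t)$ to the full disc. This proves Theorem \ref{thm2}.

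\section{The existence of non-analytic solutions}\label{sexample}
\subsection{The equation on a contour}
Consider the $C^1$ maps $\cc=(a,u):\R\to\C^3$ for which $\cc(x)-(x,x,0)$ is periodic. They form a real affine Banach space. When $\Im a>0$, define the real curve
\[
\mathcal E[\cc](\alpha)=(\alpha,0)+\Re\,\frac i{2\pi}\int_{-\pi}^\pi\cot\frac{a(x)-\alpha}2\,\big(u(x)-(a(x),0)\big)\,a'(x)\,dx .
\]
Suppose that a real curve is holomorphic in a region $|y|\leq h(x)$ and that $\cc$ lies on its graph. By Cauchy's formula and reflection, $\mathcal E[\cc]$ is that curve. The map $\mathcal E$ is real analytic with values in $C^k$, for every $k$.

Let $\mathcal U$ be the open set of $\cc$ such that $\Im a>0$, $\mathcal E[\cc]$ is arc-chord, and $u$ takes values in the set $\Omega$ of the curve $\mathcal E[\cc]$. Let $F_{\mathcal E[\cc]}$ be the field \eqref{field} of that curve. The equation
\begin{equation}\label{contour}
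\frac{d\cc}{dt}=F_{\mathcal E[\cc]}(u)
\end{equation}
contains no singular integral, and its right side is real analytic on $\mathcal U$. So its solutions are real analytic in $t$ and in the initial value.

\begin{lemma}\label{lcontour}
Let $h>0$ be smooth and periodic. Let $\hat f$ be a real arc-chord curve, holomorphic near $\{|y|\leq h(x)\}$, such that $\hat f(x+iy)$ lies in the set $\Omega$ of $\hat f$ for $0<y\leq h(x)$. Let $\cc(t)$ solve \eqref{contour} on an interval containing $0$, with $\cc(0)$ the graph of $\hat f$ over $x+ih(x)$. Then $\mathcal E[\cc(t)]$ solves \eqref{muskat} on that interval. For small $|t|$ it coincides with the solution $f$ given by \emph{(K3)} with initial value $\hat f$.
\end{lemma}
\begin{proof}
For $0<\lambda\leq1$, let $\cc_\lambda(t)$ solve \eqref{contour}, starting from the graph of $\hat f$ over $x+i\lambda h(x)$. These initial values lie in $\mathcal U$ and depend analytically on $\lambda$.

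By \eqref{key} and analytic continuation, $f$ satisfies \eqref{pde} in a thin strip above the real axis. So its graph there is invariant under the flow of its own field. For small $\lambda$ and $|t|$, this flow carries $\cc_\lambda(0)$ to a contour whose image under $\mathcal E$ is $f(\cdot,t)$. That contour therefore solves \eqref{contour}, and $\mathcal E[\cc_\lambda(t)]=f(\cdot,t)$.

Each Taylor coefficient of $\mathcal E[\cc_\lambda(t)]$ at $t=0$ is analytic in $\lambda\in(0,1]$ and constant for small $\lambda$. Hence it is constant, and $\mathcal E[\cc_1(t)]=f(\cdot,t)$ for small $|t|$. Finally, the right side of \eqref{muskat} is a real analytic map from the arc-chord curves in $C^2$ to $C^0$. So for $\mathcal E[\cc_1(t)]$ both sides of \eqref{muskat} are analytic in $t$, and they agree on the whole interval.
\end{proof}

\subsection{The choice of the contours}
Let $f_0$ be as in Theorem \ref{thm3}, with $\alpha_0=0$. Let $f^0$ be the solution given by (K3). By Lemma \ref{lcontour}, it is analytic in $t$ near $0$. Fix $\eta>0$ so small that, for all solutions within $\eta$ of $f^0$ in $C^3_{\alpha,t}$, the constants of \eqref{ode} are uniform and $D\sigma\geq2c_1>0$ on a fixed neighborhood of $(0,0)$.

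We will choose $A$ large, then $r$ small, then $T$ small. Let $h$ be smooth and periodic, with $h=Ax^2$ for $|x|\leq r$ and $Ar^2\leq h\leq2Ar^2$ for $r\leq|x|\leq\pi$. For $0<\delta\leq Ar^2$ put
\[
\mathcal D_\delta=\{x+iy:\ |y|\leq h(x)+\delta\}.
\]
Call a real curve $\hat f$ \emph{$\delta$-admissible} if it has the same first component as $f_0$, is within $\eta$ of $f_0$ in $C^3$, is holomorphic near $\mathcal D_\delta$, and satisfies $|\hat f''-f_0''|\leq1$ on $\mathcal D_\delta$. On its graph $|E|\leq Cy^2$. So, for small $r$, its graph over the upper half of $\mathcal D_\delta$ lies in its cone $W$, and Lemma \ref{lcontour} applies to it.

\begin{lemma}\label{lstay}
One can choose $A,r,T$, independently of $\delta$, with the following property. Let $f$ be a solution on $[-T,T]$, within $\eta$ of $f^0$ in $C^3_{\alpha,t}$, with $f(\cdot,0)$ $\delta$-admissible. Then the trajectories which start at $t=0$ on the graph of $f(\cdot,0)$ over the upper boundary of $\mathcal D_\delta$ stay in $W_t$ for $|t|\leq T$.
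\end{lemma}
\begin{proof}
Let the trajectory start over $x_0+iy_0$. We estimate it for as long as it lies in $\overline{W_t}$. If $|x_0|\leq r$, then $|\sigma|\leq C|x_0|$ at $t=0$, and $c_1\leq\dot\sigma\leq C$. By \eqref{ode},
\[
\tfrac12y_0+\tfrac14c_1t^2-C|x_0t|\ \leq\ y(t)\ \leq\ 2y_0+Ct^2+C|x_0t| .
\]
Since $y_0\geq Ax_0^2$, for large $A$ this shows that $y(t)$ is comparable to $y_0+t^2$. If $r\leq|x_0|\leq\pi$, then $y_0\geq Ar^2$, and the same is true when $T$ is small compared with $Ar^2$. In both cases
\[
|E(t)|\leq Cy_0^2+C|t|(y_0+t^2)\leq C(Ar^2+T)\,y(t).
\]
For small $r$ and $T$, the trajectory cannot reach the boundary of $W_t$.
\end{proof}

\subsection{The proof of Theorem \ref{thm3}}
Put $x_n=2^{-n}r$, $y_n=2Ax_n^2$, $\delta_n=Ax_n^2/2$, and
\[
P_n(\alpha)=\frac1{\cosh y_n-\cos(\alpha-x_n)} .
\]
The poles $x_n\pm iy_n$ of $P_n$ lie outside $\mathcal D_{\delta_k}$ for all $k\geq n$. We construct inductively numbers $0<\ep_n\leq2^{-n}$ and solutions $f^n$ on $[-T,T]$ such that
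\begin{equation}\label{ind}
\begin{gathered}
f^n(\cdot,0)=f^{n-1}(\cdot,0)+(0,\ep_nP_n),\\
\sup_{\mathcal D_{\delta_n}}|\ep_nP_n''|\leq2^{-n},\qquad\|f^n-f^{n-1}\|_{C^{n+3}_{\alpha,t}}\leq2^{-n}\eta .
\end{gathered}
\end{equation}
Each $f^n$ will be analytic in $t$ with values in every $C^k$, and will agree with the solution from (K3) near $t=0$.

Suppose that $f^{n-1}$ has been constructed. Its initial value is $\delta_n$-admissible. Take the graph of this initial value over the upper boundary of $\mathcal D_{\delta_n}$, and let $\cc(t)$ be its image under the flow of the field of $f^{n-1}$. By Lemma \ref{lstay}, $\cc(t)$ stays in $W_t$ for $|t|\leq T$. The field is analytic in $(u,t)$ there, so $\cc(t)$ is analytic in $t$. By Lemma \ref{lcontour} and the uniqueness of trajectories, $\mathcal E[\cc(t)]=f^{n-1}(\cdot,t)$ for small $|t|$. By analyticity this holds for $|t|\leq T$. Thus $\cc$ solves \eqref{contour} in $\mathcal U$ on all of $[-T,T]$.

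If $\ep_n$ is small, the solution of \eqref{contour} with the perturbed initial value also exists on $[-T,T]$, and is as close to $\cc$ as we wish. By Lemma \ref{lcontour}, its image under $\mathcal E$ is a solution $f^n$ with the required properties.

By \eqref{ind}, $f^n$ converges in $C^\infty$ to a solution $f$, and $0$ is a recovering point of $f(\cdot,0)$. Taking the $\ep_n$ smaller makes $f(\cdot,0)$ as close to $f_0$ as we wish. The series $\sum\ep_nP_n$ is meromorphic on $\C\setminus2\pi\mathbb Z$ and has a pole at each point $x_n+2iAx_n^2$. Every region in the statement of Theorem \ref{thm3} contains such points arbitrarily close to $0$. The identity theorem completes the proof.

\section{The uniqueness}\label{sunique}
By continuation in time, it suffices to prove Theorem \ref{thm4} for small $|t|$, assuming that $f(\cdot,0)$ has no degenerate turnover point.

\subsection{The moving domain}
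\begin{lemma}\label{ldomain}
For small $|t|$ there is a small Lipschitz function $h(x,t)\geq0$, vanishing only at recovering points, with the following properties. The curve $f(\cdot,t)$ has a continuous extension $U$ to $0\leq y\leq h(x,t)$, with graph in $\overline{W_t}$. In the interior, $U$ is holomorphic and solves \eqref{pde}, and $\pa_a^jU$ is bounded for $1\leq j\leq3$. With $m(a,t)=F_0(U(a,t),t)$,
\begin{equation}\label{transport}
\pa_th+(\Re m)\,\pa_xh=\Im m\qquad\text{a.e.\ on }y=h(x,t).
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal Z$ be the compact set of recovering points at $t=0$. Let $\alpha(\xi,s)$ solve $\pa_s\alpha=-V$ with $\alpha(\xi,0)=\xi$. For $\xi$ near $\mathcal Z$, $\sigma$ is increasing along this path for small $|s|$. It vanishes at a single small time $\tau(\xi)$, and $\tau\in C^1$.

For $0\leq\vartheta\leq1$, consider the curve
\[
\xi\mapsto\Psi(\alpha(\xi,s),s,t),\qquad s=t+\vartheta(\tau(\xi)-t).
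\]
By \eqref{dPsi}, $(\pa_s-V\pa_\alpha)\Psi=O(|\sigma|)$. So the $a$-component of this curve has $\xi$-derivative close to $1$. It describes a graph $y=h_\vartheta(x,t)$ over a fixed closed neighborhood $N$ of $\mathcal Z$. This graph depends continuously on $\vartheta$, and $h_0=0$.

Here $\sigma$ increases along trajectories. So for $0<\vartheta<1$, (R1) and (R2) show that the trajectories used are forward rays if $\tau(\xi)<t$, and backward rays if $\tau(\xi)>t$. If $\tau(\xi)=t$, the point is real and independent of $\vartheta$, and these are the only zeros of $h_1$. By the intermediate value theorem, each component of $\{0<y<h_1(x,t)\}$ lies in $\mathcal O^+$ or in $\mathcal O^-$. This defines $U$ below the graph of $h_1$. Over the graph of $h_1$ itself, the graph of $U$ consists of trajectories.

By (K2), $F$ has three bounded derivatives in $W_t$. Differentiating \eqref{pde}, we find that $U_j=\pa_a^jU$ satisfies, along a ray,
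\[
|\dot U_2|\leq C(1+|U_2|),\qquad|\dot U_3|\leq C(1+|U_2|^2+|U_3|).
\]
At the start of the ray $U_j=\pa_\alpha^jf$, by Theorem \ref{thm2}(a). Hence $U_2$ and $U_3$ are bounded.

Take a smaller open neighborhood $N'$ of $\mathcal Z$. Outside $N'$, Theorem \ref{thm2} extends $f(\cdot,t)$ to a fixed complex neighborhood for small $|t|$. There \eqref{pde} holds for small $y>0$, by analytic continuation of \eqref{key}. Choose $\eta>0$ much smaller than the width of this neighborhood and than the minimum of $h_1(\cdot,0)$ on $N\setminus N'$. Put $h(\cdot,0)=\min(h_1(\cdot,0),\eta)$ on $N$ and $h(\cdot,0)=\eta$ elsewhere.

Now move the graph of $U$ over this contour by the flow. For small $|t|$ its $a$-projection is a Lipschitz graph $y=h(x,t)$. Points that start over the graph of $h_1$ stay over it. The other points stay at height close to $\eta$. They remain on the graph of $U$ by \eqref{pde}, and they cannot reach the graph of $h_1$, by the uniqueness of trajectories. This proves the lemma, since \eqref{transport} says that the contour moves with the flow.
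\end{proof}

\subsection{The energy estimate}
Apply Lemma \ref{ldomain} to $f$ and $\tilde f$. Put $h_*=\min(h,\tilde h)$ and $\Delta=U-\tilde U$ on $0\leq y\leq h_*$. Primes denote $a$-derivatives, and $\|\cdot\|$ is the norm of $L^2(\T)$ on the real axis. For a function $g$ on $\T$ and $y>0$, let
\[
\Pi g(a)=\frac i{4\pi}\int_{-\pi}^\pi\cot\frac{a-\beta}2\,g(\beta)\,d\beta=\frac12\hat g(0)+\sum_{n\geq1}\hat g(n)e^{ina}.
\]
The function $\Delta_-=\Delta-\Pi\Delta$ continues to a bounded holomorphic function on $y<h_*$, and $\Delta=2\Re\Delta_-$ on the real axis. Define
\[
\phi(x,t)=\Delta_-(x+ih_*(x,t),t),\qquad\mathcal N(t)=\|\phi(\cdot,t)\| .
\]
By (K1), applied to the graph of $h_*$ and to the real axis,
\begin{equation}\label{hardy}
\|\Delta\|\leq C\mathcal N,\qquad\|\Pi g(x+ih_*)\|_{L^2_x}\leq C\|g\| .
\end{equation}

\begin{lemma}\label{ldiff}
The functions $S=\pa_t\Delta_-+m\Delta_-'$ and $\tilde S=\pa_t\Delta_-+\tilde m\Delta_-'$ have $L^2$ norm at most $C\mathcal N$ on the graph of $h_*$.
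\end{lemma}
\begin{proof}
By symmetry we only treat $S$. Subtracting the equations \eqref{pde} for $U$ and $\tilde U$, we get
\begin{align*}
\pa_t\Delta(a)={}&-m(a)\Delta'(a)-\frac1{2\pi}\int K(U(a)-f(\beta))\,\Delta'(\beta)\,d\beta\\
&+\frac1{2\pi}\int\big[K(U(a)-f(\beta))-K(\tilde U(a)-\tilde f(\beta))\big]\big(\tilde U'(a)-\tilde f'(\beta)\big)\,d\beta .
\end{align*}
Taylor's formula holds between $a$ and any real $\beta$, along the path that goes vertically from $a$ to the axis and then along the axis. Let $z_\pm$ be the extensions of $f_1\pm if_2$, and let $\sigma(a)=\frac12(1/z_+'+1/z_-')$. The graph of $U$ lies in $\overline{W_t}$, so $|\sin\frac12(z_\pm(a)-z_\pm(\beta))|\geq c\,|\sin\frac12(a-\beta)|$. With \eqref{cot} and the bound on three derivatives of $U$, this gives
\[
K(U(a)-f(\beta))=\sigma(a)\cot\frac{a-\beta}2+k(a,\beta),\qquad|k|+|\pa_\beta k|\leq C .
\]
We integrate the term containing $k$ by parts. In the last integral we use $\cot p-\cot q=\sin(q-p)/(\sin p\sin q)$. Its integrand then has the form
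\[
\Big(n(a)\cot\frac{a-\beta}2+O(1)\Big)(\Delta(a)-\Delta(\beta)),
\]
with a bounded matrix $n(a)$. Altogether, for $0\leq y\leq h_*$,
\begin{equation}\label{diff}
\pa_t\Delta=-m\Delta'+2i\sigma\,\Pi\Delta'+R,\qquad|R|\leq C(|\Delta|+|\Pi\Delta|+\|\Delta\|).
\end{equation}

Both $\chi=m$ and $\chi=\sigma$ have two bounded derivatives. So $(\chi(\beta)-\chi(a))\cot\frac{a-\beta}2$ has a bounded $\beta$-derivative, and an integration by parts gives
\[
|\Pi(\chi g')(a)-\chi(a)\Pi g'(a)|\leq C\|g\| .
\]
We apply $\Pi$ to \eqref{diff} on the real axis and use $\Pi\Pi\Delta'=\Pi\Delta'$. We obtain
\[
\pa_t\Pi\Delta=-m\Pi\Delta'+2i\sigma\Pi\Delta'+\Pi R+O(\|\Delta\|).
\]
Subtracting this from \eqref{diff} gives $S=R-\Pi R+O(\|\Delta\|)$. The lemma follows from \eqref{hardy}.
\end{proof}

At a.e.\ $(x,t)$, the function $h_*$ satisfies \eqref{transport} with either $m$ or $\tilde m$. Since $(m-\tilde m)\Delta_-'=S-\tilde S$, in both cases the chain rule gives
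\[
|\pa_t\phi+(\Re m)\,\pa_x\phi|\leq C(|S|+|\tilde S|).
\]
Here $\phi$ is Lipschitz, and the real coefficient $\Re m(x+ih_*,t)$ is Lipschitz in $x$. Integrating by parts and using Lemma \ref{ldiff}, we get $|\frac d{dt}\mathcal N^2|\leq C\mathcal N^2$. At $t=0$ the two curves agree, and so do their extensions. Hence $\mathcal N=0$ for small $|t|$, and $f=\tilde f$ by \eqref{hardy}. This proves Theorem \ref{thm4}.

\section{Appendix}
The first lemma is a form of the classical similarity principle of Carleman, Bers and Vekua. The facts on the Beltrami equation used in its proof are in \cite{AIM}.

\begin{lemma}\label{lucp}
Let $J$ be a Lipschitz $\C^2$-valued function on a disc, with $\bar\pa J=\nu\,\pa J+BJ$. Here $\nu$ is a measurable scalar with $|\nu|\leq1/2$, and $B$ is a bounded measurable matrix. If $J$ vanishes on a nonempty open set, then $J=0$.
\end{lemma}
\begin{proof}
Let $\mathcal T$ be the solid Cauchy transform and $\mathcal S=\pa\mathcal T$ the Beurling transform. Choose $p>2$ with $\|\mathcal S\|_{L^p\to L^p}<2$. On any sufficiently small subdisc, the matrix equation $Y=\nu\mathcal SY+B(\mathrm{Id}+\mathcal TY)$ is solved in $L^p$ by contraction, and $\mathcal TY$ is uniformly small. Then $M=\mathrm{Id}+\mathcal TY$ is invertible and $\bar\pa M=\nu\,\pa M+BM$. Since $\nu$ is a scalar, each component $j$ of $M^{-1}J$ solves $\bar\pa j=\nu\,\pa j$. By Sto\"ilow's factorization, $j$ is a holomorphic function composed with a homeomorphism. So if $J$ vanishes on an open part of the subdisc, it vanishes on all of it. The lemma follows by connectedness.
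\end{proof}

\begin{lemma}\label{example}
At a turnover point $\alpha$ of a $C^{2,\gamma}$ solution,
\begin{equation}\label{Dsigma}
D\sigma=\frac1{2\pi\,\pa_\alpha f_2(\alpha)}\int_{-\pi}^\pi\frac{\sin(f_1(\alpha)-f_1(\beta))\,\sinh(f_2(\alpha)-f_2(\beta))\,\pa_\beta f_1(\beta)}{\big(\cosh(f_2(\alpha)-f_2(\beta))-\cos(f_1(\alpha)-f_1(\beta))\big)^2}\,d\beta .
\end{equation}
For small $b>0$, the curve $f_0=(\alpha-(1+b)\sin\alpha,\ \sin\alpha)$ is arc-chord and has exactly two turnover points per period. Both are simple zeros of $\sigma$, and both are recovering.
\end{lemma}
\begin{proof}
Differentiate the first component of \eqref{muskat} in $\alpha$. Where $\pa_\alpha f_1=0$, we get
\[
(\pa_t-V\pa_\alpha)\pa_\alpha f_1=-\frac{\pa_\alpha f_2}{2\pi}\int(\pa_{u_2}K)(f(\alpha)-f(\beta))\,\pa_\beta f_1\,d\beta .
\]
Dividing by $(\pa_\alpha f_2)^2$ gives \eqref{Dsigma}.

The curve $f_0$ is a shear of the graph of $\sin\alpha$, so it is arc-chord. For $b=0$ its only turnover point is $\alpha=0$. There the integrand in \eqref{Dsigma} is positive for $0<|\beta|<\pi$, so $D\sigma>0$. For small $b>0$ the turnover points are the two simple roots of $\cos\alpha=1/(1+b)$, and $D\sigma>0$ at both by continuity.
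\end{proof}

\end{document}
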